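# Embedding into the rectilinear plane in quadratic time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and, independently, Catusse, Chepoi and Vaxès proved that isometric embeddability of an $n$-point metric space into the $\ell_1$-plane can be decided in optimal $O(n^2)$ time. Both proofs use tight spans. We give a short proof from first principles. Discarding points that lie between two others leaves at most four points, which span the bounding box of every embedding. Three of them determine the sum of the two coordinates by an explicit formula. One graph search then finds the coordinates.

## 1. Introduction

An *embedding* of a finite metric space $(X,d)$ is a map $v\mapsto(x_v,y_v)\in\mathbb R^2$ such that
$$d(u,v)=|x_u-x_v|+|y_u-y_v|\qquad\text{for all }u,v\in X.$$
The input is the distance matrix. As in earlier work, arithmetic operations and comparisons take unit time. We only add, subtract, halve and compare distances.

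**Theorem** ([3], [6]). *Given a metric space on $n$ points, one can decide deterministically in $O(n^2)$ time whether it has an embedding, and find one if it exists. This running time is optimal.*

### Previous work

Malitz and Malitz [8] showed that embeddability depends only on subspaces of bounded size, and Bandelt and Chepoi [2] showed that six points suffice. Edmonds [5] gave an algorithm with expected running time $O(n^2\log^2 n)$. It examines linearly many placements of a diametral pair. I know of two proofs of the quadratic bound.

- Eppstein [6] builds the tight span incrementally as a planar complex of rectangles, and then tests whether this complex embeds. His method also constructs general planar tight spans and supports insertion of points, which we do not attempt.
- Catusse, Chepoi and Vaxès [3] give the more direct proof. They treat tree metrics separately, and otherwise find a quadruple whose tight span contains a rectangle. They improve it to an extremal quadruple and enumerate the embeddings of its tight span. They sort the other points into nine regions using Dress's description of five-point tight spans [4]. Two of these regions are then handled with three lemmas quoted from [5].

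### What is new

The new step is a reduction, proved in Lemmas 2 and 3:

> In $O(n)$ time one can list at most 64 functions on $X$ such that, if $X$ has an embedding, one of them equals $x+y$ for some embedding.

This removes the tight spans, the separate tree case, the classification of embedded quadruples and the nine regions. No external theorem is used, and degenerate configurations need no separate treatment.

The other ingredients have known sources, although we prove them in full. Lemma 1 is a small case of the Erdős–Szekeres theorem on monotone subsequences [7]. Lemma 4 recovers an embedding from $x+y$. Its graph, with rigid and linearly ordered components, is due to Edmonds [5], and the stacking of bounding boxes appears in [3]. Our reduction lets us apply this idea to all of $X$ at once, so there are no previously located points to accommodate. The general plan of fixing one $\ell_\infty$-coordinate before the other also occurs in Bădoiu's approximation algorithm [1].

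## 2. Notation

A point $v$ is *between* $u$ and $w$ if $d(u,v)+d(v,w)=d(u,w)$. This can be tested from the distances alone.

Given an embedding, we identify points with their images and write $u\preceq v$ if $x_u\le x_v$ and $y_u\le y_v$. We call $f=x+y$ the *level function* of the embedding, and we put $g=x-y$. Three facts follow directly from the formula for the $\ell_1$-distance.

- **(F1)** $v$ is between $u$ and $w$ if and only if it lies in the closed axis-parallel rectangle with opposite corners $u$ and $w$.
- **(F2)** $f(v)-f(u)\le d(u,v)$, with equality if and only if $u\preceq v$.
- **(F3)** The $\ell_1$-distance between $u$ and $v$ equals $\max\{|f(u)-f(v)|,\ |g(u)-g(v)|\}$.

## 3. Finding the level function

**Lemma 1.** *Among any five points of the $\ell_1$-plane, one is between two others.*

*Proof.* Choose a leftmost, a rightmost, a lowest and a highest point, and let $v$ be a point that was not chosen. Call a closed quadrant with apex $v$ *empty* if it contains none of the other four points. Two adjacent quadrants form a half-plane that contains a chosen point, so they are not both empty. Hence some two opposite quadrants are both nonempty, and (F1) applies. ∎

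**Lemma 2.** *In $O(n)$ time one can either conclude that $X$ has no embedding, or find a set $K\subseteq X$ with $|K|\le4$ that contains a leftmost, a rightmost, a lowest and a highest point of every embedding of $X$.*

*Proof.* Start with $K=\emptyset$ and insert the points of $X$ one at a time. Whenever $|K|=5$, delete a point of $K$ that is between two other points of $K$. If there is no such point, then $X$ has no embedding by Lemma 1. By (F1), a deletion does not change the bounding box of $K$ in any embedding. So the final set $K$ has the same bounding box as $X$. ∎

For $p,q,s\in X$, not necessarily distinct, put $h(v)=d(p,q)-d(v,q)$ and define
$$
f_{pqs}(v)=
\begin{cases}
h(v) & \text{if $v$ is between $p$ and $s$},\\[2pt]
\min\{\,d(p,v),\ h(s)+d(s,v)\,\} & \text{otherwise.}
\end{cases}
$$

**Lemma 3.** *If $X$ has an embedding, then for some $p,q,s\in K$ it has an embedding with level function $f_{pqs}$.*

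*Proof.* Take an embedding, and let $p\in K$ be leftmost and $q\in K$ rightmost. Translate so that $p$ is the origin, and reflect in the horizontal axis if necessary so that $y_q\ge0$. In the resulting embedding, let $s\in K$ be lowest and let $f$ be the level function. Then $f(p)=0$, and $f(q)=d(p,q)$ because $p\preceq q$.

Since $p$ is leftmost and $s$ is lowest, (F1) says that a point $v\in X$ is between $p$ and $s$ exactly when $y_v\le0$ and $x_v\le x_s$.

If $v$ is between $p$ and $s$, then $y_v\le0\le y_q$ and $x_v\le x_q$. Thus $v\preceq q$, and (F2) gives $f(v)=h(v)$. In particular, $f(s)=h(s)$.

Otherwise $y_v>0$ or $x_v>x_s$, so $p\preceq v$ or $s\preceq v$. By (F2), both inequalities
$$f(v)\le d(p,v),\qquad f(v)\le f(s)+d(s,v)$$
hold, and at least one is an equality. Hence $f=f_{pqs}$. ∎

## 4. From the level function to an embedding

**Lemma 4.** *Given $f:X\to\mathbb R$, one can compute in $O(n^2)$ time a map $X\to\mathbb R^2$ that is an embedding whenever $X$ has an embedding with level function $f$.*

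*Proof.* Let $G$ be the graph on $X$ in which $uv$ is an edge if $d(u,v)>|f(u)-f(v)|$. We place its connected components one at a time. Let $A$ be the set of points already placed, initially empty. While $A\ne X$, do the following.

1. Choose $r\notin A$ with $f(r)$ least, and let $C$ be its component.
2. Put $g(r)=0$. If $C\ne\{r\}$, put $g(r')=d(r,r')$ for one neighbour $r'$ of $r$, and grow a spanning tree of $C$ from the edge $rr'$. When a new vertex $w$ is attached to $v$, take an earlier tree edge $uv$ and put
$$g(w)=g(v)\pm d(v,w).$$
Use the sign of $g(v)-g(u)$ if $v$ is between $u$ and $w$, and the opposite sign otherwise.
3. On $C$, put $x=\frac12(f+g)+t$ and $y=\frac12(f-g)-t$. Choose the constant $t$ so that $\min_C x=\max_A x$, or take $t=0$ if $A$ is empty. Add $C$ to $A$.

A round takes $O(n|C|)$ time by breadth-first search, so the total time is $O(n^2)$.

Now suppose that $(x^*,y^*)$ is an embedding of $X$ with level function $f$. Put $g^*=x^*-y^*$, and let $\preceq$ refer to this embedding. By (F2), two points are adjacent in $G$ if and only if they are incomparable under $\preceq$.

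**(a) Each component $C$ is embedded correctly.** By (F3), $|g^*(u)-g^*(v)|=d(u,v)$ for every edge $uv$. For two edges $uv$ and $vw$ we have
$$|f(u)-f(w)|<d(u,v)+d(v,w).$$
So, by (F3) again, $v$ is between $u$ and $w$ exactly when $|g^*(u)-g^*(w)|=d(u,v)+d(v,w)$. This holds exactly when $g^*(v)-g^*(u)$ and $g^*(w)-g^*(v)$ have the same sign.

Thus $g^*$ obeys the sign rule of step 2. By induction along the tree, $g$ agrees with $g^*$ on $C$ up to one overall sign and an additive constant. By (F3), step 3 gives an embedding of $C$ with level function $f$.

**(b) In each round, $u\preceq w$ for all $u\in C$ and $w\notin A\cup C$.** The point $w$ is comparable with every point of $C$, and $r\preceq w$ because $f(r)\le f(w)$. If $u\preceq w$ and $uv$ is an edge of $C$, then $v\preceq w$: otherwise $u\preceq w\preceq v$, although $u$ and $v$ are incomparable. The claim follows because $C$ is connected.

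**(c) The components fit together.** Assume inductively that $A\neq\emptyset$ is embedded correctly, and let $C$ be the next component. In any embedding with level function $f$,
$$
\begin{aligned}
\max(x_u,x_v)+\max(y_u,y_v)&=\tfrac12\bigl(f(u)+f(v)+d(u,v)\bigr),\\
\min(x_u,x_v)+\min(y_u,y_v)&=\tfrac12\bigl(f(u)+f(v)-d(u,v)\bigr).
\end{aligned}
$$
Maximize the first identity over $u,v\in A$, and minimize the second over $u,v\in C$. This shows that $\max_A x+\max_A y$ and $\min_C x+\min_C y$ depend only on $f$ and $d$. By (b) for the earlier rounds, $u\preceq v$ for all $u\in A$ and $v\in C$. Therefore
$$
\max_A x+\max_A y=\max_A x^*+\max_A y^*\le\min_C x^*+\min_C y^*=\min_C x+\min_C y .
$$
Step 3 makes $\max_A x=\min_C x$, so $\max_A y\le\min_C y$. Hence the computed distance between $u\in A$ and $v\in C$ is $f(v)-f(u)$. This equals $d(u,v)$ because $u\preceq v$. So $A\cup C$ is embedded correctly. ∎

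## 5. Proof of the theorem

### The algorithm

1. Compute $K$ by Lemma 2. If this fails, answer "no".
2. For each of the at most 64 triples $(p,q,s)\in K^3$, apply Lemma 4 to $f_{pqs}$. Check all pairwise distances of the resulting map, and return it if it is an embedding.
3. If no triple succeeds, answer "no".

The running time is $O(n^2)$. Any map returned has been checked. If $X$ has an embedding, then Lemmas 2–4 show that one is returned.

### Optimality

The running time is linear in the size of the input, which is the sense of optimality in [6]. For completeness, we show that $\Omega(n^2)$ distances must be read even when the input is promised to be a metric.

For $n\ge5$, let $d$ be the $\ell_1$-metric on the $n$ points
$$
o=(0,0),\quad c=(-n-1,\,n),\quad c'=(-n,\,n+1),\quad a_i=(-i,\,i-n),\quad b_j=(j,\,n-j),
$$
where $1\le i\le\lceil (n-3)/2\rceil$ and $1\le j\le\lfloor (n-3)/2\rfloor$. Fix $i$ and $j$, and obtain $d'$ from $d$ by lowering the single distance $d(a_i,b_j)=2n$ by one.

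*The function $d'$ is a metric.* All distances are integers. So a triangle inequality could fail only if, under $d$, one of $a_i,b_j$ were between the other and a third point $z$. By (F1), this requires $z\preceq a_i$ or $b_j\preceq z$. Both are impossible, since $a_i$ minimizes $x+y$ and $b_j$ maximizes it.

*The metric $d'$ has no embedding.* The points $c,c',a_i,o,b_j$ appear in this order from left to right, and their heights have ranks $4,5,1,2,3$. By (F1), the only three of them with one between the other two under $d$ are $a_i,o,b_j$. Every triangle has even perimeter under $d$, so every triangle containing both $a_i$ and $b_j$ has odd perimeter under $d'$. A triangle with integer sides and odd perimeter has no vertex between the other two. Hence, under $d'$, none of these five points is between two others, and Lemma 1 rules out an embedding.

A correct deterministic algorithm run on $d$ must therefore read every distance $d(a_i,b_j)$. There are $\lfloor (n-3)^2/4\rfloor$ of them. ∎
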